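# Stability and Symmetry Breaking of Ground States of the Complex Gross–Pitaevskii Equation for Exciton-Polariton Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the dynamics near stationary states of the Gross–Pitaevskii equation with a harmonic trap, a pump and nonlinear damping. Simulations indicate that the condensate is stable for a pump spot of moderate size and unstable for small and for large spots. We prove both statements for the nonlinear equation with weak pumping, in the Thomas–Fermi regime and at small mass. Stability means convergence in $L^2$, up to a phase, of all nearby solutions. It follows from a stability criterion valid for all pump strengths, although the linearized operator has no spectral gap. For all pump strengths we also prove the Keeling–Berloff instability, with an explicit bound on the radius of the spot.

## 1 Introduction

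Exciton-polaritons have a short lifetime, so their condensates survive only when they are continuously replenished. Keeling and Berloff [KB] modeled this balance by

$$i\partial_t\psi=(H_0+|\psi|^2)\psi+i(\sigma(x)-\alpha|\psi|^2)\psi,\qquad H_0=-\Delta+|x|^2,\quad x\in\mathbb R^2.\tag{GPPD}$$

Here $\alpha>0$, and the pump $\sigma\ge0$ is a nontrivial function in $L^1\cap L^\infty$. Neither mass nor energy is conserved, so energy minimization does not decide which stationary states can be observed.

For $\sigma=\sigma_0\mathbf 1_{B_R}$, the simulations and formal arguments of [KB] indicate that the radial state of chemical potential $\mu$ is stable for moderate $R$, and loses its symmetry when $R$ exceeds the Thomas–Fermi radius $\sqrt\mu$. Sierra, Kasimov, Markowich and Weishäupl [SKMW] computed the linearized spectrum and also found instability for small $R$. See [CCLR] for recent numerical work.

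Hajaiej, Ibrahim and Masmoudi [HIM] constructed ground states of small mass for weak pumping, and solved the Cauchy problem globally in $L^2$. Decay to zero without a pump was proved in [ACS], and nonlinear stability in a translation invariant dissipative model is studied in [A]. To our knowledge, neither stability nor instability has been proved for any ground state of (GPPD). The purpose of this paper is to prove both.

The eigenvalues of $H_0$ are $\lambda_k=2k+2$, $k\ge0$, with eigenspaces $E_k$ and projections $P_k$. Its form domain is $\Sigma$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2$, and $\langle\cdot,\cdot\rangle=\operatorname{Re}(\cdot,\cdot)$. We call $\sigma$ a *spot* if it has compact support and its set of discontinuities meets every line in a set of length zero.

A *standing wave* is a function $Q\in\Sigma\setminus\{0\}$ such that $e^{-i\mu t}Q$ solves (GPPD) for some real $\mu$. It is *symmetric* if $\sigma$ is radial and $Q=q(r)e^{id\vartheta}$ with $d\in\mathbb Z$. Put
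$$\operatorname{dist}(\psi)=\min_\vartheta\|\psi-e^{i\vartheta}Q\|.$$
The wave is *stable* if $\sup_{t\ge0}\operatorname{dist}(\psi(t))\to0$ as $\operatorname{dist}(\psi(0))\to0$, and *unstable* otherwise. It is *asymptotically stable* if it is stable and $\operatorname{dist}(\psi(t))\to0$ as $t\to\infty$ whenever $\operatorname{dist}(\psi(0))$ is small. Perturbations are arbitrary elements of $L^2$.

For $\mu>2$, let $Q_0$ be the positive solution of $(H_0+Q_0^2)Q_0=\mu Q_0$. It is radial and decreasing. Gain and loss balance at $Q_0$ when $\alpha$ equals
$$\alpha_0=\int\sigma Q_0^2\Big/\int Q_0^4 .$$
A *ground state branch* is a family of standing waves $Q_\varepsilon$ of (GPPD) with coefficients $(\varepsilon\sigma,\varepsilon\alpha_\varepsilon)$, radial if $\sigma$ is radial, such that
$$(Q_\varepsilon,\mu_\varepsilon,\alpha_\varepsilon)\to(Q_0,\mu,\alpha_0)\quad\text{in }\Sigma\times\mathbb R^2\text{ as }\varepsilon\downarrow0.$$
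The solutions of [HIM] form such branches, with $\mu$ close to $2$. A branch exists for every $\mu>2$ by Proposition 3.1. Our first theorem applies to any branch.

**Theorem 1.1.**

*(i) Fix $\theta>0$, let $\sigma=\mathbf 1_{B_R}$ with $R=\theta\sqrt\mu$, and let $\mu$ be sufficiently large. For all sufficiently small $\varepsilon>0$, the ground state $Q_\varepsilon$ is*

- *asymptotically stable if $0.51\le\theta\le0.77$ and $\mu\notin2\mathbb Z$;*
- *unstable if $\theta\le1/4$ or $\theta\ge0.9$.*

*(ii) Fix any spot $\sigma$, and set $\bar\sigma=\pi^{-1}\int\sigma e^{-|x|^2}$ and $W_*=4\bar\sigma e^{-|x|^2}-\sigma$. Consider the numbers*
$$\int_\ell W_*\,ds\quad(\ell\text{ a line}),\qquad\int W_*|h|^2\quad(0\ne h\in E_k,\ k\ge1).$$
*Let $\mu$ be sufficiently close to $2$, and then $\varepsilon$ sufficiently small. If all these numbers are positive, $Q_\varepsilon$ is asymptotically stable. If $\sigma$ is radial and one of them is negative, $Q_\varepsilon$ is unstable.*

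By (i), symmetry breaking starts strictly before the spot reaches the Thomas–Fermi radius. For $\sigma=\mathbf 1_{B_R}$, part (ii) gives stability at $R^2=\log2$, and instability for $R\le1/4$ and for $R\ge\sqrt2$.

The second theorem describes the Cauchy problem near a standing wave and has no small parameter. Let $\kappa=\alpha+i$. If $\psi=e^{-i\mu t}(Q+w)$, then $\partial_tw=\mathcal Lw+N(w)$, where
$$\begin{aligned}\mathcal Lw&=-i(H_0-\mu)w+(\sigma-2\kappa|Q|^2)w-\kappa Q^2\bar w,\\ N(w)&=-\kappa\,(2Q|w|^2+\bar Qw^2+|w|^2w).\end{aligned}$$
Gauge invariance gives $\mathcal L(iQ)=0$. We call $Q$ *spectrally stable* if $0$ is an algebraically simple eigenvalue of the complexification of $\mathcal L$ and all other eigenvalues have negative real part. Set
$$W=2\alpha|Q|^2-\sigma,\qquad\rho=(\sigma+|Q|^2)^{1/2},$$
and consider the condition that, for some $c_0>0$ and $k_0$,
$$\int W|h|^2\ge c_0\|\rho h\|^2\qquad\text{for all }h\in E_k,\ k\ge k_0.\tag{1.1}$$

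**Theorem 1.2.** *Let $Q$ be a standing wave.*

*(i) If $Q$ is spectrally stable, $\mu\notin2\mathbb Z$ and (1.1) holds, then $Q$ is asymptotically stable.*

*(ii) If $\mathcal L$ has an eigenvalue with positive real part, then $Q$ is unstable.*

*(iii) Let $\sigma$ be a spot. If the zero set of $Q$ is bounded and $\int_\ell W>0$ for every line $\ell$, then (1.1) holds. If $Q$ is symmetric and $\int_\ell W<0$ for some line, then $\mathcal L$ has infinitely many eigenvalues with positive real part, with angular momenta tending to infinity.*

Symmetric waves have bounded zero sets. For such waves pumped by a spot, spectral stability therefore implies nonlinear asymptotic stability, unless $\mu$ is an even integer or a line integral of $W$ vanishes. The theorem has the following consequences at arbitrary pump strength.

**Theorem 1.3.** *Let $\alpha>0$.*

*(i) Let $\sigma=\sigma_0\mathbf 1_{B_R}$ with $\sigma_0>0$. A symmetric standing wave of chemical potential $\mu$ is unstable if*
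$$R^2>\mu+b\log^+\frac{\sqrt{2\pi e}\,\alpha b}{\sigma_0},\qquad b=(4\mu)^{1/3}.$$

*(ii) If $\mu>2$, $\mu\notin2\mathbb Z$ and $\sigma=\alpha Q_0^2$, then $Q_0$ is an asymptotically stable standing wave.*

When $\sigma_0/\alpha\ge7\mu^{1/3}$, the condition in (i) is exactly the condition $R>\sqrt\mu$ of [KB]. The explicit solutions in (ii) were pointed out in [SKMW].

**Remark 1.1.** We do not determine the exact thresholds in $\theta$, and we do not construct the vortex lattices seen in simulations after the instability.

The main difficulty is that the eigenvalues of $\mathcal L$ approach the imaginary axis, while the trap prevents dispersion. Moreover, the mass balance for $w$ contains a term of size $\int|Q||w|^3$, which can be as large as the dissipation $\int(|Q|^2|w|^2+|w|^4)$. We follow the solution over many periods of the trap. The dissipation adds up from period to period, whereas the cubic term rotates by $e^{i\pi\mu}$. All other errors are small compared with the dissipation itself.

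Line integrals appear because fast particles cross the condensate along straight lines. The same mechanism governs high Landau levels in [PRV].

Section 2 contains the linear analysis and the proof of Theorem 1.2(iii). Section 3 deduces Theorems 1.1 and 1.3 from Theorem 1.2. Section 4, which depends only on Section 2, proves Theorem 1.2(i) and (ii). The Appendix bounds the excitation frequencies of $Q_0$ from below.

## 2 Preliminaries

Throughout this section $Q$ is a standing wave. Pairing its equation with $Q$ gives $\mu>2$. By elliptic regularity, $Q\in H^2\cap C^1$ and $|Q|^2\in C^2$.

**Lemma 2.1.** *We have $|Q|\le Ce^{-|x|^2/3}$ and*
$$|Q|^2\le\min\{\mu,\ be^{(\mu-|x|^2)/b}\},\qquad b=(4\mu)^{1/3}.\tag{2.1}$$
*If $Q$ is symmetric, it has no zeros in $|x|^2>\mu$.*

*Proof.* Kato's inequality gives $(H_0-\mu)|Q|\le0$, and $e^{-|x|^2/3}$ is a supersolution for large $|x|$. This proves the first bound.

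The density $n=|Q|^2$ satisfies $\Delta n\ge2(y+n)n$, where $y=|x|^2-\mu$. Evaluating at its maximum gives $n\le\mu$. Let $\bar n=be^{-y/b}$ and $c=1-2/b^2\in(\frac12,1)$. Since $\bar n\ge c(b-y)$, we have $cy+\bar n>b/2=2\mu/b^2$. Hence
$$\Delta\bar n/\bar n\le4(y+\mu)/b^2\le2(y+\bar n).$$
As $b>2$, the ratio $n/\bar n$ tends to zero at infinity. At its maximum $\Delta n/n\le\Delta\bar n/\bar n$, so $n\le\bar n$ there. This proves (2.1).

If a symmetric $Q$ vanishes on a circle of radius $r_0>\sqrt\mu$, pairing the equation with $Q$ on $|x|>r_0$ shows that $Q=0$ there. Uniqueness for the radial ODE then gives $Q\equiv0$. ∎

We complexify by replacing $(w,\bar w)$ with $\Phi=(u,v)\in L^2\times L^2$. Then
$$\mathcal L=\mathcal L_0+\begin{pmatrix}\sigma-2\kappa|Q|^2&-\kappa Q^2\\-\bar\kappa\bar Q^2&\sigma-2\bar\kappa|Q|^2\end{pmatrix}=\mathcal L_0+\rho A\rho,$$
where $\mathcal L_0=-i(H_0-\mu)\mathcal J$, $\mathcal J=\operatorname{diag}(1,-1)$, and $A$ is a bounded matrix function. Direct computation gives
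$$\mathcal J\mathcal L+\mathcal L^*\mathcal J=-2W\mathcal J.\tag{2.2}$$
In particular, if $\mathcal L\Phi=z\Phi$, then
$$\operatorname{Re}z\int(|u|^2-|v|^2)=-\int W(|u|^2-|v|^2).\tag{2.3}$$
The spectrum of $\mathcal L$ is discrete and invariant under conjugation. Write $R_0(z)=(z-\mathcal L_0)^{-1}$.

**Lemma 2.2.** *For every $T>0$, the operator*
$$\mathcal TG(t)=\rho\int_0^te^{(t-s)\mathcal L_0}\rho\,G(s)\,ds$$
*is compact on $L^2((0,T)\times\mathbb R^2)$. Moreover $\|\rho P_k\|\to0$ as $k\to\infty$, and $\|\rho R_0(z)\rho\|\to0$ as $|z|\to\infty$ at distance at least $1$ from the spectrum of $\mathcal L_0$.*

*Proof.* By Mehler's formula, the kernel of $e^{-itH_0}$ has modulus $(2\pi|\sin2t|)^{-1}$. Since $\rho\in L^2\cap L^\infty$, the operators $F(t)=\rho e^{-itH_0}\rho$ are uniformly bounded, and continuous in Hilbert–Schmidt norm for $t\notin\frac\pi2\mathbb Z$. Deleting the values of $t-s$ within $\eta$ of $\frac\pi2\mathbb Z$ changes $\mathcal T$ by $O(\eta)$ in norm and leaves a Hilbert–Schmidt operator. So $\mathcal T$ is compact.

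Since $e^{-i\pi H_0}=1$,
$$\rho P_k\rho=\frac1\pi\int_0^\pi e^{it\lambda_k}F(t)\,dt,\qquad\rho(H_0-\zeta)^{-1}\rho=\frac i{1-e^{i\pi\zeta}}\int_0^\pi e^{it\zeta}F(t)\,dt.$$
The Riemann–Lebesgue lemma gives the first limit, and the second when $\operatorname{Re}\zeta\to+\infty$ with $\operatorname{Im}\zeta$ bounded. In the remaining cases the distance from $\zeta$ to the spectrum of $H_0$ tends to infinity. ∎

For large $z$ as in the lemma, it follows that
$$(z-\mathcal L)^{-1}-R_0=R_0\rho A(1-\rho R_0\rho A)^{-1}\rho R_0.\tag{2.4}$$
Up to conjugation, all large eigenvalues thus lie in the unit discs $\Delta_k$ centered at $-i(\lambda_k-\mu)$.

**Lemma 2.3.** *Let $(u,v)$ be an eigenvector with eigenvalue $z\in\Delta_k$, and let $h=P_ku$. For large $k$ we have $h\neq0$, and as $k\to\infty$*
$$(1+o(1))\|h\|^2\operatorname{Re}z=-\int W|h|^2+o(1)\|W/\rho^2\|_\infty\|\rho h\|^2.\tag{2.5}$$
*If $Q$ is symmetric and $k$ is large, every nonzero $h\in E_k$ of definite angular momentum arises in this way.*

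*Proof.* Let $R'$ be $R_0$ with its pole in $\Delta_k$ removed. On $\Delta_k$ we have $\|R'\|\le1$, and $\|\rho R'\rho\|=o(1)$ by Lemma 2.2 and the maximum principle. From $\Phi-(h,0)=R'\rho A\rho\Phi$ we get
$$\|\rho(\Phi-(h,0))\|=o(1)\|\rho h\|,\qquad\|\Phi-(h,0)\|\lesssim\|\rho h\|=o(1)\|h\|.$$
Now (2.5) follows from (2.3).

If $Q$ is symmetric, the pairs $(u,v)$ of angular momenta $(m,m-2d)$ form an invariant subspace. If $m$ occurs in $E_k$, then $\mathcal L_0$ has exactly one eigenvalue in $\Delta_k$ on this subspace, and it is simple. No eigenvalue of $\mathcal L_0+\tau\rho A\rho$, $0\le\tau\le1$, crosses $\partial\Delta_k$. So the same is true of $\mathcal L$. ∎

The proof of (2.5) applies with any weight $\rho$ for which $\mathcal L=\mathcal L_0+\rho A\rho$. It is uniform along sequences for which $\mu$ and $A$ stay bounded and $\rho$ converges in $L^\infty$ to an element of $L^2\cap L^\infty$.

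The linear damping is measured by the norm
$$\|f\|_\rho^2=\int_0^\pi\|\rho e^{-itH_0}f\|^2dt=\pi\sum_k\|\rho P_kf\|^2 .$$
Clearly $\|f\|_\rho\lesssim\|f\|$. Also $\|P_kf\|\le C_k\|f\|_\rho$, since $E_k$ is a finite dimensional space of analytic functions.

For large $n$, let $\Pi_n$ be the Riesz projection of $\mathcal L$ for the circle $\Gamma_n=\{|z|=\lambda_n+1-\mu\}$. It has finite rank and preserves the pairs $(f,\bar f)$. We regard it as a real linear operator on $L^2$.

**Lemma 2.4.** *We have $\|\Pi_nf\|+\|\Pi_n^*f\|\le C_n\|f\|_\rho$. For fixed $k$ and all large $n$,*
$$\|P_k(1-\Pi_n)f\|\le C_kn^{-1/2}\|f\|_\rho .$$

*Proof.* For $z\in\Gamma_n$, the Cauchy–Schwarz inequality gives
$$\|\rho R_0(z)(f,\bar f)\|\lesssim\|f\|_\rho\Big(\sum_{j,\pm}|z\pm i(\lambda_j-\mu)|^{-2}\Big)^{1/2}\lesssim\frac{\|f\|_\rho}{(1+|\operatorname{Re}z|)^{1/2}}.$$
The integral of the right side over $\Gamma_n$ is $O(n^{1/2}\|f\|_\rho)$. The difference $\Pi_n-\sum_{j\le n}P_j$ is $(2\pi i)^{-1}$ times the contour integral of (2.4). This proves the bound on $\Pi_n$, and the same argument applies to $\mathcal L^*$. The last assertion follows because $\|P_kR_0(z)\|\le C_k/n$ on $\Gamma_n$. ∎

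We next relate high eigenfunctions to lines.

**Lemma 2.5.** *Let $\Omega$ be an open disc or the plane. Let $h_n\in E_{k_n}$, with $k_n\to\infty$, be bounded in $L^2_{\rm loc}(\Omega)$. Along a subsequence, there is a nonnegative measure $\nu$ on the lines meeting $\Omega$ such that*
$$\int\chi|h_n|^2\to\int\Big(\int_\ell\chi\Big)d\nu(\ell)$$
*whenever $\chi\in C_c(\Omega)$ or $\chi$ is a spot supported in $\Omega$. If $h_n$ has angular momentum $m_n$ and $m_n\lambda_{k_n}^{-1/2}\to p\ge0$, then $\nu$ is carried by the lines at distance $p$ from the origin.*

*Proof.* With $\hbar=\lambda_{k_n}^{-1/2}$, we have $(-\hbar^2\Delta-1)h_n=O(\hbar^2)$ in $L^2_{\rm loc}(\Omega)$. The semiclassical measure of an $o(\hbar)$ quasimode is carried by the characteristic set and is invariant under the Hamiltonian flow [Z, Chapter 5]. Here this means that it is carried by $|\xi|=1$ and annihilated by $\xi\cdot\nabla_x$. As $\Omega$ is convex, it is a superposition of length measures on chords.

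Its projection to $\Omega$ is the limit of $|h_n|^2dx$, because $\hbar\nabla h_n$ is locally bounded in $L^2$. The discontinuities of a spot form a null set for this limit. Finally, the angular momentum equation confines the measure to $x\wedge\xi=p$. ∎

**Proposition 2.6.** *Let $\sigma$ be a spot. Let $a\ge0$ be continuous and positive outside a compact set, with $\int_\ell(a-\sigma)>0$ for every line. Then there are $L$, $k_0$ and $\delta>0$ such that*
$$\int\sigma|h|^2\le(1-\delta)\int_{B_L}a|h|^2\qquad\text{for all }h\in E_k,\ k\ge k_0.\tag{2.6}$$

*Proof.* The lines meeting $\operatorname{supp}\sigma$ form a compact set, and $\int_\ell\sigma$ is continuous in $\ell$. So for large $L$ we have $\operatorname{supp}\sigma\subset B_L$, $a>0$ near $\partial B_L$, and $\int_{\ell\cap B_L}(a-\sigma)>0$ for every line meeting $B_L$.

If (2.6) fails, there are $h_n\in E_{k_n}$, with $k_n\to\infty$, such that
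$$\|h_n\|_{L^2(B_L)}=1,\qquad\int\sigma|h_n|^2\ge(1-\tfrac1n)\int_{B_L}a|h_n|^2 .$$
Lemma 2.5 gives $\int\big(\int_{\ell\cap B_L}(a-\sigma)\big)d\nu\le0$, so $\nu=0$. Thus $h_n\to0$ in $L^2_{\rm loc}(B_L)$, and consequently $\int_{B_L}a|h_n|^2\to0$. Since $a>0$ near $\partial B_L$, this contradicts the normalization. ∎

*Proof of Theorem 1.2(iii).* The first assertion follows from (2.6) with $a=2\alpha|Q|^2$.

For the second, we may assume by continuity that $\ell$ has distance $p>0$ from the origin. Choose $h=r^{-1/2}y(r)e^{im\vartheta}\in E_k$, with $y$ real and $m/\sqrt\lambda\to p$, where $\lambda=\lambda_k\to\infty$. Then
$$y''+(\lambda-U)y=0,\qquad U=r^2+(m^2-\tfrac14)/r^2,$$
and $F=y'^2+(\lambda-U)y^2$ satisfies $F'=-U'y^2$.

On $[r_0,r_1]=[2p,\sqrt\lambda/2]$ the function $U$ is convex, with $0\le U\le\lambda/3$. Normalize $F(r_0)=\lambda$. Gronwall's inequality gives $F\asymp\lambda$ on this interval, so $|y|\le C$ there. We also have
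$$\int_{r_0}^{r_0+3}y^2\ge c,\qquad\int_{r_1}^\infty y^2\le F(r_1)\le C\lambda.$$
The first bound follows from Caccioppoli's inequality, and the second from $U'\ge1$ on $[r_1,\infty)$.

The functions $h$ are bounded in $L^2(B_{r_0+1})$. Otherwise, normalizing them there would give a nonzero limit measure carried by $\overline{B_{r_0}}$, which Lemma 2.5 excludes. Now apply that lemma in the plane, using Lemma 2.1 and the bounds above for the tails. Along a subsequence, $\|\rho h\|$ is bounded and
$$\int W|h|^2\to c'\int_\ell W,\qquad c'>0.$$
The limit is negative, and Lemma 2.3 gives the eigenvalues. ∎

## 3 Ground State Solutions

As in [HIM], set
$$L_-=H_0-\mu+Q_0^2,\qquad L_+=L_-+2Q_0^2 .$$
Since $Q_0>0$ and $L_-Q_0=0$, we have
$$(L_-f,g)=(Df,Dg),\qquad Df=Q_0\nabla(f/Q_0).$$
Thus $L_-\ge0$, its kernel is spanned by $Q_0$, and $L_+>0$. By the maximum principle, $\dot Q=L_+^{-1}Q_0$ is positive.

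**Proposition 3.1.** *For every $\mu>2$ there is a ground state branch with $\mu_\varepsilon=\mu$.*

*Proof.* Write $Q=X+i\varepsilon Y$, with $X,Y\in D(H_0)$ real and $Y\perp Q_0$. The equations are
$$\begin{aligned}(H_0-\mu+|Q|^2)X&=\varepsilon^2(\sigma-\alpha|Q|^2)Y,\\ (H_0-\mu+|Q|^2)Y&=-(\sigma-\alpha|Q|^2)X.\end{aligned}$$
At $\varepsilon=0$ they have a solution with $X=Q_0$ and $\alpha=\alpha_0$. The derivative in $(X,(Y,\alpha))$ is triangular. Its diagonal blocks are $L_+$ and $(Y,\alpha)\mapsto L_-Y-\alpha Q_0^3$, and both are invertible. The implicit function theorem applies, and local uniqueness gives radial symmetry when $\sigma$ is radial. ∎

At $\varepsilon=0$, we have $\mathcal L(X+iY)=L_-Y-iL_+X$. Since $(\dot Q,Q_0)>0$, the generalized kernel is spanned by $iQ_0$ and $\dot Q$. For an eigenvector $(u,v)$ with eigenvalue $-i\omega\ne0$, put $f=u+v$ and $g=u-v$. Then
$$L_+f=\omega g,\qquad L_-g=\omega f,\qquad Q_0^2f=-(L_-+\omega)v.\tag{3.1}$$
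From $\omega(g,f)>0$ and $\omega(f,g)\ge0$ we see that $\omega$ is real. When $\omega>0$ we call $(u,v)$ a *mode*. For a mode, $\|u\|^2-\|v\|^2=\langle f,g\rangle>0$.

**Proposition 3.2.** *Every mode has $\omega\ge2$.*

The proof is in the Appendix. We now reduce stability to properties of $Q_0$. Write $W_\varepsilon=2\alpha_\varepsilon|Q_\varepsilon|^2-\sigma$ for $\varepsilon\ge0$, so that $W=\varepsilon W_\varepsilon$.

**Proposition 3.3.** *Let $\mu\notin2\mathbb Z$, and suppose that*

*(a) inequality (2.6) holds with $a=2\alpha_0Q_0^2$;*

*(b) $\int W_0Q_0\dot Q>0$;*

*(c) $\int W_0(|u|^2-|v|^2)>0$ for every mode.*

*Then $Q_\varepsilon$ is asymptotically stable for all small $\varepsilon>0$.*

*Proof.* By the equation, $Q_\varepsilon\to Q_0$ in $H^2$, and hence uniformly. Put $\rho_\varepsilon^2=\sigma+|Q_\varepsilon|^2$. By (a),
$$\int W_\varepsilon|h|^2\ge c\|\rho_\varepsilon h\|^2\qquad(h\in E_k,\ k\ge k_0),\tag{3.2}$$
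uniformly for small $\varepsilon$. This gives (1.1), so by Theorem 1.2 it remains to prove spectral stability.

The spectral subspace for the eigenvalues near $0$ is spanned by $iQ_\varepsilon$ and a function $\phi_\varepsilon\to\dot Q$. Write $\mathcal L\phi_\varepsilon=z_\varepsilon\phi_\varepsilon+c_\varepsilon iQ_\varepsilon$, with real coefficients. Evaluating (2.2) on these two vectors gives
$$z_\varepsilon\langle\phi_\varepsilon,Q_\varepsilon\rangle=-2\varepsilon\langle W_\varepsilon\phi_\varepsilon,Q_\varepsilon\rangle.$$
Hence $z_\varepsilon<0$ by (b).

Suppose that, along a sequence $\varepsilon\to0$, there are other eigenvalues $z$ with $\operatorname{Re}z\ge0$. We may take $\operatorname{Im}z\le0$. If they are unbounded, (2.5) with the weight $\rho_\varepsilon$ contradicts (3.2), because $|W|\le C\varepsilon\rho_\varepsilon^2$. If they are bounded, a subsequence of normalized eigenvectors converges in $L^2$ to a mode. By (2.3) and (c), $\operatorname{Re}z/\varepsilon$ then has a negative limit, which is again a contradiction. ∎

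Condition (c) is delicate even when $W_0>0$, because $|u|^2-|v|^2$ need not be nonnegative. It suffices to check it for real modes, for which $u^2-v^2=fg$. Define
$$\mathfrak e=Q_0^2f^2+2|Dv|^2+2\omega v^2,\qquad\mathcal E=\int\mathfrak e>0.$$
For bounded Lipschitz $\chi$, the relation $g=f-2v$ and the last equation in (3.1) give
$$\int\chi Q_0^2fg=\int\chi\mathfrak e+2\int v\,\nabla\chi\cdot Dv .$$
Since $\omega\ge2$, it follows that
$$\int Q_0^2fg=\mathcal E,\qquad\int\chi Q_0^2fg\le(\|\chi\|_\infty+\|\nabla\chi\|_\infty)\,\mathcal E.\tag{3.3}$$

For large $\mu$ we use a result of Ignat and Millot [IM, Proposition 2.1]. The function $\eta(y)=\mu^{-1/2}Q_0(\sqrt\mu\,y)$ satisfies
$$\big\|\eta-(1-|y|^2)^{1/2}\big\|_{C^1(K)}\le C_K\mu^{-2}\tag{3.4}$$
on every compact subset $K$ of the open unit disc. Its equation then gives $\Delta\eta=O(1)$ on $K$. So for fixed $\theta'<1$ we have, on $B'=B_{\theta'\sqrt\mu}$,
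$$Q_0^2\asymp\mu,\qquad|\nabla Q_0^2|\lesssim\sqrt\mu,\qquad|\Delta Q_0^2|\lesssim1.\tag{3.5}$$

The next lemma shows that the negative part of $fg$ is negligible inside the condensate, uniformly over all modes.

**Lemma 3.4.** *Fix $\theta_1<1$. For large $\mu$, every real mode satisfies*
$$\int_{|x|<\theta_1\sqrt\mu}Q_0^2\,(fg)_-\le C\mu^{-1}\mathcal E,$$
*where $C$ depends only on $\theta_1$.*

*Proof.* Fix $\theta'\in(\theta_1,1)$, and define
$$\beta=\frac{\omega}{Q_0^2+\sqrt{Q_0^4+\omega^2}},\qquad\xi=f-\beta g.$$
Then $0<\beta\le1$ and $\omega/\beta=2Q_0^2+\omega\beta$. Proposition 3.2 and (2.1) give $1/\beta\le1+\mu$. By (3.5), we have $|\nabla\beta|\lesssim\beta\mu^{-1/2}$ and $|\Delta\beta|\lesssim\beta/\mu$ on $B'$, uniformly in $\omega$. From (3.1),
$$(L_-+\omega/\beta)\xi=2\nabla\cdot(g\nabla\beta)-g\Delta\beta.$$

Take a cutoff $\zeta$ supported in $B'$, equal to $1$ on $B_{\theta_1\sqrt\mu}$, with $|\nabla\zeta|\lesssim\mu^{-1/2}$. Test the equation with $\zeta^2\xi$. On $B'$ we have $\omega/\beta\gtrsim\mu$ and $\nabla-D=O(\mu^{-1/2})$, so
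$$\|D(\zeta\xi)\|^2+\mu\|\zeta\xi\|^2\lesssim\mu^{-1}\|\xi\|_{L^2(B')}^2+\|\beta g\|_{L^2(B')}\big(\mu^{-1/2}\|D(\zeta\xi)\|+\mu^{-1}\|\zeta\xi\|\big).$$
Using Young's inequality and $\beta^2\le\omega/(2Q_0^2)$, we obtain
$$\|\zeta\xi\|^2\lesssim\mu^{-2}\int_{B'}(f^2+\beta^2v^2)\lesssim\mu^{-3}\mathcal E.$$
Finally, $fg=\beta g^2+\xi g\ge-\xi^2/(4\beta)$ and $Q_0^2/\beta\lesssim\mu^2$. ∎

*Proof of Theorem 1.1(i).* Put $s=\min(\theta^2,1)$. By (3.4), (2.1) and dominated convergence,
$$\mu\alpha_0\to\tfrac32s(2-s)\qquad\text{as }\mu\to\infty.$$

Let $0.51\le\theta\le0.77$ and $\chi_0=\sigma/(\alpha_0Q_0^2)$. Then
$$\|\chi_0\|_\infty\to\frac2{3s(1-s)(2-s)}<2.$$
Indeed, the denominator is concave in $s\in[0,1]$ and exceeds $1$ at $s=0.51^2$ and at $s=0.77^2$. So $\chi_0\le2-\delta$ for some fixed $\delta>0$ and all large $\mu$. Thus $W_0>0$, which gives (b) and, by Proposition 2.6, also (a).

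Choose $\chi$ supported in $B_{0.8\sqrt\mu}$, with $0\le\chi\le2-\delta$, equal to $2-\delta$ on $B_R$, and with $|\nabla\chi|\lesssim\mu^{-1/2}$. Then $\chi\ge\chi_0$. By (3.3) and Lemma 3.4,
$$\frac1{\alpha_0}\int W_0fg=2\mathcal E-\int\chi Q_0^2fg+\int(\chi-\chi_0)Q_0^2fg\ge(\delta-C\mu^{-1/2})\,\mathcal E>0.$$
This is (c), and Proposition 3.3 applies.

For instability, let $\ell$ be a line at distance $p\sqrt\mu$ from the origin, with $p^2<s$. Then
$$\mu^{-1/2}\int_\ell W_0\to4s(2-s)(1-p^2)^{3/2}-2\sqrt{\theta^2-p^2}.$$
This limit is negative in the following cases.

- If $\theta\le1/4$, take $p=0$. The limit is less than $8\theta^2-2\theta\le0$.
- If $0.9\le\theta<1$, put $t=1-s\le0.19$ and $p^2=s-t/2$. The limit is $\sqrt{2t}\,\big(3\sqrt3\,t(1-t^2)-1\big)<0$.
- If $\theta\ge1$, take $p^2=3/4$. The limit is at most $-1/2$.

By (2.1), $\int_\ell W_\varepsilon\to\int_\ell W_0$ as $\varepsilon\to0$. Theorem 1.2(iii) and (ii) give instability. ∎

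*Proof of Theorem 1.1(ii).* As $\mu\downarrow2$, the state $Q_0$ bifurcates from $\varphi=\pi^{-1/2}e^{-|x|^2/2}$, that is, $\|Q_0\|\to0$ and $Q_0/\|Q_0\|\to\varphi$ in $H^2$. Hence $W_0\to W_*$ uniformly. The first eigenvalue of $L_+$ tends to $0$ and the second to $2$, so $\dot Q/\|\dot Q\|\to\varphi$. Since $\int W_*\varphi^2=\bar\sigma>0$, condition (b) holds.

Suppose all the numbers in the statement are positive. Proposition 2.6 gives (2.6) for $a=4\bar\sigma e^{-|x|^2}$. After increasing $L$ and decreasing $\delta$, we can take $k_0=1$. The inequality persists, with $\delta/2$, for $a=2\alpha_0Q_0^2$. So (a) holds, and with $\tilde\rho^2=\sigma+\alpha_0Q_0^2$ we have
$$\int W_0|h|^2\ge c\|\tilde\rho h\|^2\qquad(h\in E_k,\ k\ge1),$$
uniformly for $\mu$ near $2$.

At $\varepsilon=0$, the matrix $\mathcal L-\mathcal L_0$ is bounded by $3Q_0^2\le o(1)\tilde\rho$. So the frequency of any mode is within $o(1)$ of some $\lambda_k-\mu$, and $k\ge1$ by Proposition 3.2. The reduced resolvent, used as in Lemma 2.3, gives
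$$\|(u,v)-(h,0)\|=o(1)\|\tilde\rho h\|,\qquad h=P_ku,$$
uniformly in $k$. This proves (c), and stability follows.

Now let $\sigma$ be radial. If $\int_\ell W_*<0$, then $\int_\ell W_\varepsilon<0$, and Theorem 1.2 applies. To pass to the limit here, note that $H^2$ convergence implies convergence in $L^2(\ell)$. If $\int W_*|h|^2<0$, we may assume that $h\in E_k$ has definite angular momentum. In its angular sector, $-2ik$ is a simple eigenvalue of $-i(H_0-2)\mathcal J$. So $\mathcal L$ has an eigenvector close to $(h,0)$, and (2.3) gives $\operatorname{Re}z>0$. ∎

For the disc, $\bar\sigma=1-e^{-R^2}$. If $R^2=\log2$, then $W_*>0$ for $|x|\ne R$. On a line at distance $p<R$, we have $\int_\ell W_*=4\sqrt\pi\,\bar\sigma e^{-p^2}-2\sqrt{R^2-p^2}$. This is negative for $R\le1/4$ with $p=0$, and for $R^2\ge2$ with $p^2=R^2-\frac12$.

*Proof of Theorem 1.3.* (i) Take a line at distance $p$, where $p^2=R^2-b/2>0$. By (2.1),
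$$\int_\ell W\le2\alpha b\sqrt{\pi eb}\;e^{(\mu-R^2)/b}-\sigma_0\sqrt{2b}<0.$$
Theorem 1.2(iii) and (ii) apply.

(ii) Here $W=\alpha Q_0^2$, so (1.1) holds. We check spectral stability. For real $X$ and $Y$,
$$\mathcal L(X+iY)=L_-Y-2\alpha Q_0^2X-iL_+X.$$
The kernel is $\mathbb R\,iQ_0$. A preimage of $iQ_0$ would have $X=-\dot Q$ and $(Q_0^3,\dot Q)=0$. This is impossible, since $2(Q_0^3,\dot Q)=(L_+Q_0,\dot Q)=\|Q_0\|^2$.

With $f=u+v$, the eigenvalue equations read
$$(z+iL_-)u=-\kappa Q_0^2f,\qquad(z-iL_-)v=-\bar\kappa Q_0^2f.$$
If $z=-i\omega$ with $\omega>0$, the second equation gives
$$\int Q_0^2(|u|^2-|v|^2)=\|Q_0f\|^2+\frac2{1+\alpha^2}((L_-+\omega)v,v)>0,$$
contradicting (2.3).

If $\operatorname{Re}z>0$, then $f\ne0$. Solving for $u$ and $v$ gives
$$\|Q_0f\|^2+2\int_{[0,\infty)}\frac{\alpha z+\lambda}{z^2+\lambda^2}\,d\nu(\lambda)=0,$$
where $\nu$ is the spectral measure of $Q_0^2f$ for $L_-$. This is impossible for real $z$. Otherwise we may assume $\phi=\arg z\in(0,\pi/2)$, and we divide the identity by $\alpha z+|z|$.

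For $\lambda\le|z|$, the arguments of $(\alpha z+\lambda)/(\alpha z+|z|)$ and of $z^2+\lambda^2$ lie in $[0,\phi)$ and $[\phi,2\phi]$ respectively. For $\lambda\ge|z|$, they lie in $(-\phi,0]$ and $(0,\phi]$. So the first term and the integrand both have negative imaginary part, a contradiction. ∎

## 4 The Cauchy Problem

We work in the real Hilbert space $(L^2,\langle\cdot,\cdot\rangle)$, on which $e^{t\mathcal L_0}=e^{-it(H_0-\mu)}$. The Strichartz estimates for $H_0$ [C] state that a solution of $\partial_tw=\mathcal L_0w+F+G$ on $[0,T]$ satisfies
$$\|w\|_X:=\|w\|_{L^\infty_tL^2_x}+\|w\|_{L^4_{t,x}}\le C_T\big(\|w(0)\|+\|F\|_{L^1_tL^2_x}+\|G\|_{L^{4/3}_{t,x}}\big).$$
By Gronwall's inequality, they also hold with $\mathcal L$ in place of $\mathcal L_0$. Define
$$\|f\|_S=\|e^{-itH_0}f\|_{L^4((0,\pi)\times\mathbb R^2)},\qquad\mathcal D(f)=\|f\|_\rho^2+\|f\|_S^4 .$$
Below, $T=J\pi$ with $J$ a positive integer. Implicit constants may depend on $J$.

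**Lemma 4.1.** *Let $\delta=\|f\|$ be small and $\mathcal D=\mathcal D(f)$. Let $w$ solve $\partial_tw=\mathcal Lw+N(w)$ on $[0,T]$ with $w(0)=f$. Put $w^0=e^{t\mathcal L_0}f$ and $r=w-e^{t\mathcal L}f$. Then*
$$\|e^{t\mathcal L}f-w^0\|_X\lesssim\|f\|_\rho,\qquad\|r\|_X\lesssim\delta\mathcal D^{1/2},\qquad\|\rho w\|_{L^2_{t,x}}+\|w\|^2_{L^4_{t,x}}\lesssim\mathcal D^{1/2}.\tag{4.1}$$
*If $\mu\notin2\mathbb Z$, then*
$$2\langle e^{T\mathcal L}f,r(T)\rangle\le-2\alpha J\|f\|_S^4+C_\mu\mathcal D+O(\delta\mathcal D),\tag{4.2}$$
*where $C_\mu=3|\kappa|/|\sin(\pi\mu/2)|$ does not depend on $J$.*

*Proof.* The first estimate follows from
$$e^{t\mathcal L}f-w^0=\int_0^te^{(t-s)\mathcal L}\rho A\rho\,w^0\,ds.$$
The usual contraction argument gives $\|w\|_X\lesssim\delta$. Let $\Lambda$ be the left side of the third estimate. By Hölder's inequality, $\|N(w)\|_{L^{4/3}}\lesssim\delta\Lambda$, so $\|r\|_X\lesssim\delta\Lambda$. Therefore $\Lambda\lesssim\mathcal D^{1/2}+\delta\Lambda$, and (4.1) follows. In particular $\|w-w^0\|_X\lesssim\mathcal D^{1/2}$.

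Since $\partial_tr=\mathcal L_0r+\rho A\rho r+N(w)$, we get from (4.1)
$$\langle e^{T\mathcal L}f,r(T)\rangle=\langle w^0(T),r(T)\rangle+O(\delta\mathcal D)=\int_0^T\langle w^0,N(w)\rangle\,dt+O(\delta\mathcal D).$$
Replacing $N(w)$ by $N(w^0)$ costs at most
$$C\iint|w^0|\,(\rho+|w|+|w^0|)(|w|+|w^0|)\,|w-w^0|\lesssim\mathcal D^{1/2}\cdot\delta\cdot\mathcal D^{1/2}.$$
Finally,
$$\int_0^T\langle w^0,N(w^0)\rangle\,dt=-\alpha J\|f\|_S^4-\operatorname{Re}\,\kappa(2\bar I+I),\qquad I=\int_0^T\!\!\int\bar Qw^0|w^0|^2 .$$
Because $w^0(t+\pi)=e^{i\pi\mu}w^0(t)$,
$$|I|\le\Big|\sum_{j=0}^{J-1}e^{i\pi\mu j}\Big|\,\|f\|_\rho\|f\|_S^2\le\frac{\mathcal D}{2|\sin(\pi\mu/2)|}.$$
This proves (4.2). ∎

**Lemma 4.2.** *Assume (1.1), and fix $J>4|\kappa|/c_0$. For large $n$,*
$$\|e^{T\mathcal L}f\|^2\le\|f\|^2-c_0J\|f\|_\rho^2\qquad\text{for all }f\in\ker\Pi_n.$$

*Proof.* Suppose this fails for $f_n\in\ker\Pi_n$, with $\|f_n\|_\rho=1$, along a sequence $n\to\infty$. By Lemma 2.4, $P_kf_n\to0$ for each $k$. Put $y_n=\rho e^{t\mathcal L}f_n$ and $y_n^0=\rho e^{t\mathcal L_0}f_n$.

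In $L^2((0,T)\times\mathbb R^2)$, the function $y_n^0$ has norm $\sqrt J$. It tends weakly to zero, as its Fourier series in time shows. Duhamel's formula reads $y_n=y_n^0+\mathcal TAy_n$. The Volterra operator $1-\mathcal TA$ is invertible, and $\mathcal T$ is compact. Hence $y_n-y_n^0\to0$ strongly, and
$$\|e^{T\mathcal L}f_n\|^2-\|f_n\|^2=2\int_0^T\langle Ay_n,y_n\rangle\,dt=2\int_0^T\langle Ay_n^0,y_n^0\rangle\,dt+o(1).$$
With $h_k=P_kf_n$, the last integral equals
$$-T\sum_k\int W|h_k|^2-\operatorname{Re}\,\kappa\sum_{j,k}\int_0^Te^{it(\lambda_j+\lambda_k-2\mu)}dt\int Q^2\bar h_j\bar h_k .$$

At the cost of $o(1)$, discard the indices with $k<k_0$ or $\lambda_k<2\mu$. By (1.1), the first term is then at most $-c_0J+o(1)$. By Hilbert's inequality, the second is at most
$$2|\kappa|\sum_{j,k}\frac{\|\rho h_j\|\,\|\rho h_k\|}{j+k+2}\le2|\kappa|\pi\sum_k\|\rho h_k\|^2\le2|\kappa|.$$
Since $-2c_0J+4|\kappa|<-c_0J$, we have a contradiction. ∎

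*Proof of Theorem 1.2(i).* Fix $J>4|\kappa|/c_0$ such that
$$J\min(c_0/2,\,2\alpha)\ge C_\mu+3.$$
Then fix $\Pi=\Pi_n$ as in Lemma 4.2. Let $\pi_0$ be the Riesz projection onto $\mathbb R\,iQ$.

*Step 1: a Lyapunov function.* By spectral stability, $e^{t\mathcal L}$ decays exponentially on the finite dimensional range of $\Pi-\pi_0$. Define
$$\mathcal V(f)=\|(1-\Pi)f\|^2+c_0J\sum_{j\ge0}\|e^{jT\mathcal L}(\Pi-\pi_0)f\|_\rho^2 .$$
On $\ker\pi_0$ we have $\mathcal V(f)\asymp\|f\|^2$, and Lemma 4.2 gives
$$\mathcal V(e^{T\mathcal L}f)-\mathcal V(f)\le-c_0J\big(\|(1-\Pi)f\|_\rho^2+\|\Pi f\|_\rho^2\big)\le-\tfrac12c_0J\|f\|_\rho^2 .$$
Lemma 2.4 and the identity $\langle\Pi f,g\rangle=\langle\Pi f,\Pi^*g\rangle$ show that
$$\mathcal V(f)=\|f\|^2+B(f,f),\qquad|B(f,g)|\lesssim\|f\|_\rho\|g\|_\rho,\tag{4.3}$$
with $B$ bilinear.

Let $f\in\ker\pi_0$ be small, and use the notation of Lemma 4.1. By (4.1), $\|e^{T\mathcal L}f\|_\rho\lesssim\|f\|_\rho$. Hence (4.3), (4.2) and the choice of $J$ give
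$$\mathcal V(w(T))=\mathcal V(e^{T\mathcal L}f)+2\langle e^{T\mathcal L}f,r(T)\rangle+O(\delta\mathcal D)\le\mathcal V(f)-2\mathcal D.\tag{4.4}$$

*Step 2: adjusting the phase.* We have $\pi_0w(T)=\pi_0r(T)=O(\delta\mathcal D^{1/2})$. The implicit function theorem gives $\vartheta=O(\delta\mathcal D^{1/2})$ such that
$$f'=e^{i\vartheta}(Q+w(T))-Q\in\ker\pi_0 .$$

For $\tau\ge0$, put $M=e^{-\tau H_0}$ and $m_\tau(g)=\langle Mg,g\rangle$. For $\tau>0$, the operator $M$ is the average of $e^{-isH_0}$ against the Poisson kernel. It is therefore a contraction for both $\|\cdot\|_\rho$ and $\|\cdot\|_S$. Since $iQ=\Pi(iQ)$, Lemma 2.4 applied to $g$ and $ig$ gives $|(g,Q)|\lesssim\|g\|_\rho$. As $\|w(T)\|_\rho\lesssim\mathcal D^{1/2}$, we obtain, uniformly in $\tau\ge0$,
$$|m_\tau(f')-m_\tau(w(T))|\lesssim|\vartheta|\,|(Mw(T),Q)|+\vartheta^2\lesssim\delta\mathcal D.\tag{4.5}$$
The term $B$ also changes by $O(\delta\mathcal D)$, because $\|f'-w(T)\|\lesssim|\vartheta|$. Combining this with (4.4), and with (4.5) at $\tau=0$, we find
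$$\mathcal V(f')\le\mathcal V(f)-\mathcal D(f).$$

After a change of phase, any datum near the orbit of $Q$ equals $Q+f_0$, with $f_0\in\ker\pi_0$ small. Iterating $f_{j+1}=f_j'$ gives
$$\sup_j\|f_j\|^2+\sum_j\mathcal D(f_j)\lesssim\|f_0\|^2.$$
On $[jT,(j+1)T]$ we have $\operatorname{dist}(\psi(t))\lesssim\|f_j\|$. This proves stability.

*Step 3: strong convergence.* Since $\|f_j\|_\rho\to0$, we have $P_kf_j\to0$ for each $k$. Hence $m_\tau(f_j)\to0$ for each $\tau>0$. It remains to exclude a transfer of mass to infinite frequency.

For a single step, $m_\tau(w^0(T))=m_\tau(f)$ and $\|w(T)-w^0(T)\|^2\lesssim\mathcal D$. Thus
$$m_\tau(w(T))-m_\tau(f)=2\int_0^T\langle Mw^0,\rho A\rho w+N(w)\rangle\,dt+O(\mathcal D).$$
In space-time norms, the integral is bounded by a constant times
$$\|\rho Mw^0\|_{L^2}\big(\|\rho w\|_{L^2}+\|w\|_{L^4}^2\big)+\|Mw^0\|_{L^4}\|w\|_{L^4}^3\lesssim\mathcal D,$$
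uniformly in $\tau$. Together with (4.5), this gives, for $l>j$,
$$m_\tau(f_j)\le m_\tau(f_l)+C\sum_{i\ge j}\mathcal D(f_i).$$
Let $l\to\infty$ and then $\tau\to0$. We obtain $\|f_j\|^2\le C\sum_{i\ge j}\mathcal D(f_i)$, which tends to zero. ∎

*Proof of Theorem 1.2(ii).* We use the classical argument of the fastest growing mode; compare [GS]. By (4.1) and $\|\rho P_k\|\to0$, the operator $e^{\pi\mathcal L}$ is a compact perturbation of the unitary operator $e^{\pi\mathcal L_0}$. Its spectrum outside the closed unit disc thus consists of isolated eigenvalues of finite multiplicity. Each eigenspace is invariant under the group, so it contains an eigenvector of $\mathcal L$. Hence the largest real part $\gamma>0$ of the eigenvalues of $\mathcal L$ is attained, and $\|e^{t\mathcal L}\|\lesssim e^{3\gamma t/2}$.

There is a corresponding real invariant line or plane $Y$, on which $\|e^{t\mathcal L}\phi\|\asymp e^{\gamma t}\|\phi\|$. Take $w(0)=\delta\phi$, with $\phi\in Y$ a unit vector. By (4.1), the time $\pi$ map is $f\mapsto e^{\pi\mathcal L}f+O(\|f\|^2)$. The discrete Duhamel formula and induction give
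$$\|w(j\pi)-\delta e^{j\pi\mathcal L}\phi\|\le C(\delta e^{j\pi\gamma})^2$$
as long as $\delta e^{j\pi\gamma}\le\eta$, where $\eta$ is small and fixed.

Since $iQ\notin Y$, at the last such $j$ we have $\operatorname{dist}(\psi(j\pi))\ge c\eta-C\eta^2>0$. This bound does not depend on $\delta$. ∎

## 5 Appendix: Proof of Proposition 3.2

Write $Q=Q_0$. Translating and dilating its equation gives two solutions of (3.1), the classical dipole mode and the breathing mode of [PR]:
$$(f,g,\omega)=(-\partial_1Q,\ x_1Q,\ 2),\qquad(f,g,\omega)=\big(-Q-rQ_r,\ (r^2-\tfrac\mu2)Q,\ 4\big).$$
We compare an arbitrary mode with these. We may assume that it has angular momentum $m$ and real radial profiles $f$ and $g$.

*The case $m\ne0$.* Let $L_\pm^{(1)}$ be the radial operators of angular momentum one. Kato's inequality gives $L_+^{(1)}|f|\le\omega|g|$ and $L_-^{(1)}|g|\le\omega|f|$. Test these with the nonnegative profiles $f_1=-Q_r$ and $g_1=rQ$ of the dipole mode:
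$$2(g_1,|f|)\le\omega(f_1,|g|),\qquad2(f_1,|g|)\le\omega(g_1,|f|).$$
Since $(g_1,|f|)>0$, we get $\omega\ge2$.

*The case $m=0$.* For $t>0$, define
$$F_t=L_+^{-1}\big(Q(\mathbf 1_{|x|>t}-c_t)\big),\qquad c_t=\int_{|x|>t}Q\dot Q\Big/\int Q\dot Q\in(0,1).$$
Then $F_t\perp Q$, and the kernel
$$K(t,s)=\int_{|x|>s}QF_t=(L_+F_s,F_t)$$
is symmetric.

Suppose $F_t(r_0)=0$. If $r_0\le t$, the maximum principle for $L_+>0$ gives $F_t\le0$ in $B_{r_0}$. If $r_0\ge t$, it gives $F_t\ge0$ outside $B_{r_0}$. So $F_t$ cannot be positive at one radius and negative at a larger one. Since $F_t\perp Q$, it follows that $K\ge0$.

Put $\phi=g/Q$. We have $-\nabla\cdot(Q^2\nabla\phi)=\omega Qf$ and $f\perp Q$. Integrating over $|x|>t$ gives
$$2\pi tQ(t)^2\phi'(t)=\omega(L_+F_t,f)=\omega^2\int QF_t\phi=\omega^2\int_0^\infty K(t,s)\phi'(s)\,ds.\tag{5.1}$$
In the last integration by parts, the boundary term at infinity vanishes. Indeed, $Q$ is decreasing, so $|K(t,s)\phi(s)|\le|g(s)|\int_{|x|>s}|F_t|$.

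For the breathing mode, (5.1) reads
$$2\pi t^2Q(t)^2=16\int_0^\infty K(t,s)\,s\,ds.$$
Now take absolute values in (5.1), multiply by $t$ and integrate. By the symmetry and nonnegativity of $K$,
$$\int_0^\infty t^2Q^2|\phi'|\,dt\le\frac{\omega^2}{16}\int_0^\infty s^2Q^2|\phi'|\,ds.$$
The integral is finite because $Q^2\phi'=Qg_r-gQ_r$, and it is nonzero because $L_-g\ne0$. Hence $\omega\ge4$. ∎
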